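# Tight Parameterized Bounds for Extending Stack Layouts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stack Layout Extension asks whether an $\ell$-page stack layout of a subgraph can be completed to one of the whole graph. Depian, Fink, Ganian and Nöllenburg proved that the problem is fixed-parameter tractable in the sum of $\ell$, the number $\kappa$ of missing vertices and edges, and the page width. They asked whether the page width can be dropped. We show that it can, and solve an instance $\mathcal I$ in $(2\ell)^{O(\kappa)}\cdot|\mathcal I|$ time. The number of missing edges need not be bounded either: if deleting $\tau$ vertices removes everything that is missing, then $2^{O(\tau\ell)}\cdot|\mathcal I|$ time suffices. Under the Exponential Time Hypothesis, both exponents are optimal up to a constant factor.

## 1 Introduction

A stack layout, or book embedding, arranges the vertices of a graph along a line, the *spine*, and distributes the edges over $\ell$ *pages* so that edges sharing a page do not cross [2]. Finding one is NP-hard for two pages [8], and for four pages even if the vertex order is prescribed [16].

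Depian, Fink, Ganian and Nöllenburg [10] introduced Stack Layout Extension (SLE), in which a layout of a subgraph $H\subseteq G$ is given and the $n_{\rm add}$ missing vertices and $m_{\rm add}$ missing edges have to be inserted. They showed that SLE is NP-hard even if $H$ arises from $G$ by deleting two vertices, and W[1]-hard in $\kappa=n_{\rm add}+m_{\rm add}$. Their main algorithm runs in time
$$O\big(\ell^{m_{\rm add}}\cdot n_{\rm add}!\cdot m_{\rm add}^{\,n_{\rm add}+1}\cdot\omega^{m_{\rm add}}\cdot n_{\rm add}\cdot|\mathcal I|\big),$$
where $\omega$ is the page width of the given layout. The page width can be linear in the input size even on a single page. They removed it from the bound when the missing vertices are pairwise non-adjacent, and asked whether SLE is fixed-parameter tractable in $\kappa+\ell$ in general. They later settled the corresponding question for queue layouts by a reduction to 2-SAT, noting that this method does not seem to apply to stacks [11]. To our knowledge, the question for stacks has remained open.

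**Contributions.** We answer this question with an algorithm that runs in $(2\ell)^{O(\kappa)}\cdot|\mathcal I|$ time (Section 3). For a fixed number of pages, this is single-exponential in $\kappa$ and linear in the input size.

The parameter $\kappa$ is large as soon as one missing vertex has high degree. We therefore also consider the least number $\tau$ of vertices whose deletion removes all missing vertices and edges. It is at most the vertex+edge deletion distance (VEDD) of [10], which is at most $\kappa$. Our algorithm also solves SLE in $2^{O(\tau\ell)}\cdot|\mathcal I|$ time. Previously, tractability in terms of $\tau$ was known for $V(H)=V(G)$ and $E(H)=\emptyset$, where $\tau$ is the vertex cover number [3]. The algorithm further handles the more general extension problem proposed in the conclusion of [10] (Corollary 3.10).

Finally, we prove matching lower bounds under the Exponential Time Hypothesis (ETH), which hold already for page width two (Section 4). Table 1 gives an overview.

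| Parameter | Previously [10] | Theorem 3.1 | Excluded under ETH (Theorem 4.3) |
|---|---|---|---|
| $\kappa+\ell$ | open; FPT if $\omega$ is added | $(2\ell)^{O(\kappa)}\lvert\mathcal I\rvert$ | $f(\kappa)\,\ell^{o(\kappa)}\lvert\mathcal I\rvert^{O(1)}$ |
| $\tau+\ell$ (also VEDD $+\,\ell$) | not treated | $2^{O(\tau\ell)}\lvert\mathcal I\rvert$ | $2^{o(\tau\ell)}\lvert\mathcal I\rvert^{O(1)}$ |

*Table 1. The complexity of SLE when the number of pages is part of the parameter.*

**Techniques and Related Work.** As in [10], we first guess the order and the pages of the missing elements, and then search for positions from which adjacent vertices share a face. For the search we repeatedly merge neighboring parts of the spine and run a dynamic program over connected sets of parts. This scheme is due to Guillemot and Marx [12] and underlies the algorithms for twin-width [6, 7]. Bonnet et al. [5] proved that graphs of bounded stack number have bounded twin-width, and also merged many pairs in parallel. Twin-width has been applied to constraint satisfaction with few variables in [13, 15]. We need explicit bounds and vertices of unbounded degree, so we develop the scheme directly. The main new ingredient is Lemma 3.6, which represents arbitrarily many missing edges by $2^{O(\ell)}$ of them, for all positions of the missing vertices at once.

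## 2 Preliminaries

We write $[q]=\{1,\dots,q\}$ and $[q]_0=[q]\cup\{0\}$. All graphs are simple, and running times refer to the word RAM.

**Stack Layouts.** Given a linear order of the vertices, two edges *cross* if their four endpoints are distinct and alternate. An *$\ell$-page stack layout* consists of such an order and an assignment of the edges to $\ell$ pages in which crossing edges get different pages. Its *page width* is the largest number of edges of one page that pass over a common gap between consecutive vertices. We use two standard facts. A crossing-free page on $N\ge1$ vertices has fewer than $2N$ edges, and it stays crossing-free when consecutive vertices are merged.

**Problem Statement.** We follow the notation of [10].

> **Stack Layout Extension (SLE)**
> **Given:** An integer $\ell\ge1$, graphs $H\subseteq G$, and an $\ell$-page stack layout of $H$.
> **Question:** Does $G$ have an $\ell$-page stack layout whose restriction to $H$ is the given one?

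The size of an instance is $|\mathcal I|=|V(G)|+|E(G)|+\ell$, and we assume $H\neq G$. Vertices and edges of $H$ are *old* and all others are *new*. Let $V_{\rm add}$ be the set of new vertices and $E^H_{\rm add}$ the set of new edges between old vertices. Then VEDD equals $n_{\rm add}+|E^H_{\rm add}|$, and $\tau$ equals $n_{\rm add}$ plus the vertex cover number of $E^H_{\rm add}$.

**Tools.** We rely on two published results.

- An isomorphism between two vertex-colored graphs on $N$ vertices can be found, if one exists, in $2^{(\log N)^{O(1)}}$ time [1].
- Under ETH there is a $\delta>0$ such that no $O(2^{\delta M})$-time algorithm decides satisfiability of formulas with $M$ clauses, at most three literals per clause, and at most three occurrences per variable. This is the Sparsification Lemma [14] combined with the usual replacement of a variable by a cycle of implications.

## 3 SLE Parameterized by the Missing Part and the Number of Pages Is FPT

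This section proves our main result.

**Theorem 3.1.** *Given an instance $\mathcal I$ of SLE, we can compute a solution or report that none exists in $\min\{(2\ell)^{O(\kappa)},\,2^{O(\tau\ell)}\}\cdot|\mathcal I|$ time.*

The algorithm has a *sparse mode*, which achieves the first bound, and a *dense mode*, which achieves the second. We write $\Lambda$ for a factor of the form $(2\ell)^{O(\kappa)}$ in sparse mode and $2^{O(\tau\ell)}$ in dense mode.

We first reduce SLE to placing a short sequence of tokens on the spine (Section 3.1). We then organize the spine into a hierarchy of blocks (Section 3.2) and show that, seen from outside, only few edges and positions of a block matter (Sections 3.3 and 3.4). A dynamic program over the hierarchy completes the proof (Section 3.5).

### 3.1 Fixing the Combinatorics: Plans

We choose a set $A$ of old vertices and call $V_{\rm add}\cup A$ the *core*. New edges inside the core are *core edges*. All other new edges are *requests*.

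In sparse mode, $A$ consists of all old endpoints of new edges, so there are no requests. We set $w=0$.

In dense mode, let $B$ consist of $V_{\rm add}$ and the endpoints of a maximal matching in $E^H_{\rm add}$. Then $|B|\le2\tau$, and every new edge has an endpoint in $B$. We define two further sets.

- $A_1$ contains the vertices outside $B$ that are incident to more than $4\ell$ new edges. Counting edges page by page gives $4\ell|A_1|\le2\ell(|A_1|+|B|)$ in a positive instance, so we reject unless $|A_1|\le|B|$.
- $A_2$ is obtained by scanning the old vertices and keeping each one whose adjacency distinguishes two new vertices not distinguished so far. Thus $|A_2|\le n_{\rm add}$; compare Bondy [4].

We set $A=(B\cap V(H))\cup A_1\cup A_2$ and $w=8\ell$. A request is written as $(x,u)$, with *owner* $x\in B$ and old *target* $u\notin A$. No vertex is the target of more than $4\ell$ requests. In both modes the following holds.

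$(\star)$ New vertices with the same neighbors in $A$ have the same neighbors in $V(H)$.

**Plans.** A *plan* consists of

- a sequence of *tokens* $x_1,\dots,x_K$, made up of the core vertices, with $A$ in spine order, and possibly some dummy *separators*;
- a page for each core edge; and
- sets $\Gamma_0,\dots,\Gamma_K$, each containing at most $w$ *channels*, where a channel is a pair of a token and a page.

Its *diagram* has the vertices $\gamma_0,x_1,\gamma_1,\dots,x_K,\gamma_K$ in this order. It contains each core edge on its page, and an edge $x\gamma_j$ on page $p$ for each $(x,p)\in\Gamma_j$. We require that the diagram is crossing-free, and that no core edge between two old vertices crosses an old edge on its page. Core edges between two new vertices are called *links*.

**Placements.** Insert $K$ *sites* into every gap of the spine of $H$, including the two unbounded gaps. Sites and old vertices together are the *points*. We order them by $<$ and denote their number by $n=O(K|\mathcal I|)$. Two points *see* each other on page $p$ if an edge between them would cross no old edge on $p$.

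The *admissible* sites of a token $x$ are as follows. If $x\in A$, only the first site after $x$ is admissible. If $x$ is new, a site is admissible if, for each core edge $xa$ with $a\in A$, it sees $a$ on the page of that edge. For a separator, every site is admissible.

A *placement* $y$ maps the tokens to admissible sites so that $y(x_1)<\dots<y(x_K)$. It cuts the spine into *segments* $0,\dots,K$, where segment $j$ lies between $y(x_j)$ and $y(x_{j+1})$. For $j\in[K]_0$ we order the tokens by
$$x_j<_jx_{j-1}<_j\dots<_jx_1<_jx_K<_jx_{K-1}<_j\dots<_jx_{j+1}.$$
Two requests $(x,u)$ and $(x',u')$ with targets $u<u'$ in segment $j$ avoid each other exactly if $x\le_jx'$.

A site $v$ *supports* a request $(x,u)$ on page $p$ if $x$ is new and $v$ sees $u$ on $p$, or if $x$ is old and $x$ sees $u$ on $p$. For $S\subseteq\Gamma_j$, a set of requests is *$(y,j,S)$-servable* if each of its members $(x,u)$ can be given a page $p$ such that

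- $(x,p)\in S$ and $y(x)$ supports $(x,u)$ on $p$; and
- any two requests $(x,u)$ and $(x',u')$ on the same page with $u<u'$ satisfy $x\le_jx'$.

The placement $y$ *realizes* the plan if the following hold.

- **(R1)** For each link $xx'$, the sites $y(x)$ and $y(x')$ see each other on the page of the link.
- **(R2)** For each $j$, the requests with targets in segment $j$ are $(y,j,\Gamma_j)$-servable.

**Lemma 3.2.** *In $\Lambda\cdot|\mathcal I|$ time we can list at most $\Lambda$ plans such that $\mathcal I$ is positive if and only if one of them can be realized. They satisfy $K\le2\kappa$ in sparse mode and $K\le8\tau$ in dense mode. A realization yields a solution.*

*Proof.* **From a realization to a solution.** Put each new vertex at its site and use the given pages. Admissibility, (R1), support and the definition of a plan ensure that no new edge crosses an old one. Each old token directly precedes its site, so the core vertices appear in the order of the plan. Two requests with targets in the same segment and on the same page do not cross by (R2). Any other crossing between new edges would also appear in the diagram.

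**From a solution to a realization.** Take the core vertices in the order of the solution and the core edges on their pages. In sparse mode no separators or channels are needed, and $K\le n_{\rm add}+2m_{\rm add}\le2\kappa$.

In dense mode, scan the spine from left to right. Insert a separator after the current vertex whenever the requests with targets since the last token use more than $4\ell$ pairs (owner, page). Let $\Gamma_j$ be the set of pairs used in segment $j$. One target contributes at most $4\ell$ pairs, so $|\Gamma_j|\le w$. Merging each segment into one vertex shows that the diagram is crossing-free.

Suppose that $q$ separators were inserted. The channels of the $q$ segments ending at them are more than $4\ell q$ edges of the diagram on $q+|B|$ vertices, unless $q=0$. Hence $4\ell q\le2\ell(q+|B|)$, so $q\le|B|$ and $K\le4|B|\le8\tau$.

In both modes, assign the tokens of each gap to its first sites in order, counting an old token in the gap that follows it. This realizes the plan.

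**Listing the plans.** We enumerate *unnamed* diagrams, which only record whether a token is new, old or a separator. A diagram is determined by listing, at each vertex, first the pages of the edges that end there and then the pages of those that start there. In sparse mode this is a word of length $O(\kappa)$ over $2\ell+1$ letters. In dense mode each page separately is described by a word of length $O(K)$ over three letters. So there are at most $\Lambda$ unnamed diagrams.

In each of them, the names of the old tokens follow from the spine order. We look for one naming of the new tokens under which the edges between tokens are exactly the core edges. This is an isomorphism problem for vertex-colored graphs on at most $K$ vertices, and takes $2^{O(K)}$ time. If the result is a plan, we list it.

Two such namings differ by a permutation of $V_{\rm add}$ that preserves the core edges when $A$ is kept fixed. By $(\star)$, this permutation maps each new vertex to one with the same old neighbors. It therefore extends to an automorphism of $G$ that fixes $H$. Applying this automorphism to a solution gives a solution with the naming that we chose. ∎

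From now on, we fix one plan.

### 3.2 Coarsening the Spine: The Block Hierarchy

An edge *covers* the points strictly between its endpoints. On each page we imagine an additional virtual edge that covers all points. The *ceiling* $c_p(Z)$ of a point or an interval of points $Z$ is the innermost old or virtual edge on page $p$ that covers all of $Z$. An edge $e$ on page $p$ *reaches* a point $u$ if $u$ is an endpoint of $e$ or $c_p(u)=e$. Below, a *cyclic interval* may wrap around from the last point to the first.

**Observation 3.3.** *The following hold on every page $p$.*

*(a) Two points $u$ and $v$ see each other if and only if $uv$ crosses neither $c_p(u)$ nor $c_p(v)$.*

*(b) A site $v$ sees a point $u$ if and only if $c_p(v)$ reaches $u$. In particular, two sites see each other if and only if they have the same ceiling.*

*(c) Let $Y$ be a cyclic interval and $u\notin Y$. Let $W_p(Y,u)$ be the set of $v\in Y$ for which $uv$ crosses no old edge with an endpoint outside $Y$. Then $W_p(Y,u)$ is a possibly empty subinterval of $Y$. A site $v\in Y$ sees $u$ if and only if $v\in W_p(Y,u)$ and $v$ is* open *in $Y$ on $p$. Here open means that $v$ does not lie, in the order of $Y$, between the ends of an old edge with both ends in $Y$.*

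*Proof.* (a) An old edge that crosses $uv$ covers one of the two points and has the other strictly outside. The ceiling of the covered point is nested in this edge, so it does the same.

(b) The edge $uv$ avoids $c_p(v)$ exactly if $u$ is an endpoint of $c_p(v)$ or covered by it. In the first case, $c_p(u)$ encloses $c_p(v)$ and is avoided too. In the second case, $c_p(u)$ is nested in $c_p(v)$. It is avoided exactly if it covers $v$, that is, if it equals $c_p(v)$.

(c) An edge without an endpoint in $Y$ crosses $uv$ for all $v\in Y$ or for none. An edge with exactly one endpoint $z$ in $Y$ crosses $uv$ for no $v$, or precisely for those on one side of $z$. An edge with both ends in $Y$ crosses $uv$ precisely when $v$ lies between them. ∎

One scan per page computes the ceilings of all points. After that, we can test visibility in constant time.

Consider a partition of the points into intervals, called *blocks*. A *bundle* is the non-empty set of all old edges that join two given distinct blocks on a given page. The edges of a bundle are nested. Two blocks are *adjacent* if a bundle joins them, and the *degree* of a block is its number of bundles. Let $d=24\ell$.

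**Lemma 3.4.** *In $O(\ell n)$ time we can compute partitions $\mathcal P_0,\dots,\mathcal P_h$, called* levels, *with at most $6n$ blocks in total and the following properties.*

- *$\mathcal P_0$ consists of single points and $\mathcal P_h$ of one block.*
- *Each block of $\mathcal P_s$ with $s\geq1$ is the union of one or two blocks of $\mathcal P_{s-1}$, its* children.
- *Every block that contains a site has degree at most $d$. So do both children of a block that has two.*

*Proof.* Suppose that the current partition has $N\ge2$ blocks. Each page has fewer than $2N$ bundles, so the degrees sum to less than $4\ell N$. Form $\lfloor N/2\rfloor\ge N/3$ disjoint pairs of consecutive blocks. Fewer than $N/6$ pairs have degree sum above $d$, and we merge each of the other pairs. At most $5N/6$ blocks remain.

A merged block has degree at most $d$, no other degree increases, and sites start with degree zero. The bundles, together with their innermost and outermost edges, are updated by radix sort in $O(\ell N)$ time. ∎

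An edge on page $p$ *touches* a block $I$ if it has an endpoint in $I$ or equals $c_p(I)$. It is *$s$-prominent* if it is the ceiling of some block of $\mathcal P_s$.

**Lemma 3.5.** *Let $I\in\mathcal P_s$.*

*(a) An edge that reaches a point of $I$, or touches a child of $I$, touches $I$. In particular, the ceilings of the points of $I$ touch $I$.*

*(b) An edge that touches two distinct non-adjacent blocks of $\mathcal P_s$ is $s$-prominent.*

*(c) If $s\ge1$, then $c_p(I)$ is the ceiling of a child of $I$. Hence $s$-prominent edges are $(s-1)$-prominent.*

*(d) If $I$ contains a site, then at most $d+\ell$ of the $s$-prominent edges touch $I$.*

*Proof.* (a) If such an edge has no endpoint in $I$, then it covers all of $I$ and is innermost with this property.

(b) The edge has no endpoint in one of the two blocks.

(c) Otherwise $I$ has two children, and by (a) the ceiling of each has an endpoint in the other. These two ceilings would cross.

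(d) There are $\ell$ ceilings of $I$. A prominent edge with an endpoint in $I$ covers another block entirely, so it belongs to a bundle at $I$. All edges of this bundle cover that block, so only the innermost one can be prominent. ∎

Part (c) also lets us compute the ceilings of all blocks in $O(\ell n)$ time, together with the levels on which each edge is prominent.

### 3.3 Discarding Edges: Critical Requests

This step is needed only in dense mode. In sparse mode, all sets $U_j(J)$ below are empty. For $S_1,S_2\subseteq\Gamma_j$, we say that $S_1$ *precedes* $S_2$ if $(x,p)\in S_1$ and $(x',p)\in S_2$ imply $x\le_jx'$.

**Lemma 3.6.** *In $2^{O(\ell)}Kn$ time we can compute, for every block $J$ and every $j\in[K]_0$, a set $U_j(J)$ of at most $7^w$ requests with targets in $J$ such that the following hold.*

*(a) If $J$ has children, then $U_j(J)$ is contained in the union of their sets.*

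*(b) Let $y$ be a placement that uses no site of $J$, and let $S\subseteq\Gamma_j$. If $U_j(J)$ is $(y,j,S)$-servable, then so is the set of all requests with targets in $J$.*

*Proof.* For a single point we take all requests that target it. A block with one child inherits the set of that child. So let $J$ have the children $J_1<J_2$, and put $U=U_j(J_1)\cup U_j(J_2)$.

Suppose that $U$ is servable, and let $S_1$ and $S_2$ be the channels used by its two parts. Then $S_1$ precedes $S_2$. By induction, all requests with targets in $J_i$ can be served using $S_i$, and the two assignments can be combined. It therefore suffices to find a small subset of $U$ whose servability implies that of $U$.

If the owner of some request in $U$ has no channel in $\Gamma_j$, this request alone is such a subset. Otherwise, let $o_1<_j\dots<_jo_q$ be the tokens that have channels in $\Gamma_j$, and let $Q_i$ be the set of pages of the channels of $o_i$. Sort $U$ by target, break ties by $<_j$, and append a sentinel $\infty$. The ordering condition for servability now says that on each page the owners appear in non-decreasing order.

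**Few requests can be the last to fail.** Let $\bar J$ be the complement of $J$, ordered cyclically starting to the right of $J$. A site $v\in\bar J$ *faces* a request $(x,u)\in U$ on page $p$ if $x$ is new and $v\in W_p(\bar J,u)$, or if $x$ is old and sees $u$ on $p$. By Observation 3.3(c), $v$ supports a request of a new owner on $p$ exactly if it faces the request on $p$ and is open in $\bar J$ on $p$. For old owners, facing and supporting coincide.

*Claim.* Let $R\subseteq U$ be a set of requests of one owner, and let $Q$ be a set of pages. For a site $v\in\bar J$, let $\lambda(R,Q,v)$ be the last request of $R$ that $v$ faces on no page of $Q$, if there is one. As $v$ varies, $\lambda(R,Q,v)$ takes at most $2^{|Q|+1}-1$ values.

This is clear if the owner is old, or if $Q$ or $R$ is empty. Otherwise we use induction on $|Q|$. Let $r=(x,u)$ be the last request of $R$. Sites that face $r$ on no page of $Q$ yield the value $r$. Among the remaining sites, if any, let $v^*$ be the last one in $\bar J$, and let $p\in Q$ be a page on which $v^*$ faces $r$.

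Consider another remaining site $v$, and suppose that it faces some $(x,u')\in R\setminus\{r\}$ on $p$. Then $u',u,v,v^*$ appear in this cyclic order. Take an old edge on $p$ from a point $a\in J$ to a point of $\bar J$ between $v$ and $v^*$. It would cross $u'v$ if $a>u'$, and $uv^*$ if $a<u$. So no such edge exists, and $v$ and $v^*$ face the same requests on $p$.

Thus, on page $p$, each remaining site faces either nothing in $R\setminus\{r\}$ or exactly what $v^*$ faces. Its value is accordingly $\lambda(R\setminus\{r\},Q\setminus\{p\},v)$ or $\lambda(R',Q\setminus\{p\},v)$, where $R'$ consists of the requests of $R$ that $v^*$ does not face on $p$. In total there are at most $1+2(2^{|Q|}-1)$ values, which proves the claim.

**The construction.** Let $R_i(m)$ be the set of requests of $o_i$ in $U$ that come before $m$. Define $T_0=\{\infty\}$ and
$$T_i=T_{i-1}\cup\{\lambda(R_i(m),Q,v)\mid m\in T_{i-1},\ Q\subseteq Q_i,\ v\in\bar J\text{ a site}\},$$
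and set $U_j(J)=T_q\setminus\{\infty\}$. By the claim,
$$|T_i|\le(1+2\cdot3^{|Q_i|})\,|T_{i-1}|\le7^{|Q_i|}\,|T_{i-1}|.$$
Since $\sum_i|Q_i|\le w$, we get $|U_j(J)|\le7^w$.

**Correctness.** Fix an assignment that serves $U_j(J)$. For $r\in U$, the *holder* of page $p$ at $r$ is the owner of the first request of $U_j(J)$ that is assigned to $p$ and does not come before $r$, if there is one. Holders are non-decreasing along $U$, and a holder of $p$ has its channel on $p$ in $S$. It thus suffices to show that each $r\in U$ is supported on some page that its owner holds at $r$.

Let $o_i$ be the owner of $r$, and let $v=y(o_i)$. Let $Q$ be the set of pages that $o_i$ holds at $r$. If $o_i$ is new, keep in $Q$ only the pages on which $v$ is open in $\bar J$. Suppose that $v$ faces $r$ on no page of $Q$, and let $m$ be the first element of $T_{i-1}$ after $r$. Then $r'=\lambda(R_i(m),Q,v)$ exists, belongs to $U_j(J)$, and satisfies $r\le r'<m$.

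Let $p$ be the page assigned to $r'$. Since $v$ supports $r'$ on $p$, we have $p\notin Q$, and the reason cannot be that $v$ is not open on $p$. So $o_i$ does not hold $p$ at $r$. As $o_i$ holds $p$ at $r'$, the holder at $r$ is an earlier owner. This owner has a request of $U_j(J)$ strictly between $r$ and $r'$. That request lies in $T_{i-1}$, which contradicts the choice of $m$.

**Running time.** We store the intervals $W_p(\bar J,u)$ with the requests. For $J=\{u\}$ they are all of $\bar J$. For $u\in J_1$, we obtain $W_p(\bar J,u)$ from $W_p(\bar J_1,u)\cap\bar J$ by also accounting for the edges from $J_2$ to $\bar J$. These edges form at most $d$ bundles. As $u$ lies in neither block of such a bundle, only the innermost and the outermost edge of each bundle matter. The case $u\in J_2$ is symmetric.

The ends of the stored intervals cut $\bar J$ into $2^{O(\ell)}$ parts, and it suffices to evaluate $\lambda$ at one site of each part. Each pair $(J,j)$ therefore takes $2^{O(\ell)}$ time. ∎

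### 3.4 Discarding Positions: Representatives

Let $P(x)$ be the set of pages on which token $x$ has a link or a channel. A request of $x$ is *$s$-critical* if it lies in $U_j(J)$ for some $J\in\mathcal P_s$ and some $j$ such that $x$ has a channel in $\Gamma_j$. Two admissible sites $v$ and $v'$ of $x$ are *$(x,s)$-equivalent* if they lie in the same block $I\in\mathcal P_s$ and the following hold for all $p\in P(x)$.

- **(E1)** Either $c_p(v)=c_p(v')$, or neither of these edges is $s$-prominent.
- **(E2)** On page $p$, the two sites support the same $s$-critical requests of $x$ with targets outside $I$.

**Lemma 3.7.** *Sites that are $(x,s-1)$-equivalent are also $(x,s)$-equivalent. There are numbers $\theta(x)$ with $\prod_x\theta(x)\le\Lambda$ such that every block has at most $\theta(x)$ classes for $x$. In $\Lambda n$ time we can choose an* $s$-representative *from each class, for all $x$ and $s$.*

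*Proof.* The first statement follows from Lemmas 3.5(c) and 3.6(a).

By Lemma 3.5(a) and (d), condition (E1) splits the sites of $I$ into at most $\min\{(d+\ell+1)^{|P(x)|},2^{d+\ell}\}$ classes. In sparse mode (E2) is void and $\sum_x|P(x)|\le2m_{\rm add}$, which gives the bound.

In dense mode, suppose that $v\in I$ sees a target in another block that is not adjacent to $I$. Then $c_p(v)$ touches both blocks and is $s$-prominent. For such targets, (E2) follows from (E1) and Observation 3.3(b).

At most $d\,7^wn_x$ targets remain, where $n_x$ is the number of sets $\Gamma_j$ in which $x$ has a channel. By Observation 3.3(c), which of them a site sees depends only on the pages on which it is open in $I$ and on its position relative to the ends of the intervals $W_p(I,u)$. We may thus take
$$\theta(x)=2^{d+2\ell}\,(2\ell d\,7^wn_x+1)\le2^{O(\ell)+n_x}.$$
The product is at most $\Lambda$ because $\sum_xn_x\le(K+1)w$.

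Finally, every class of a block contains a representative of one of its children. We can therefore choose the representatives bottom-up. An equivalence test inspects only ceilings and the critical requests of adjacent blocks. ∎

### 3.5 Bringing It Together: The Dynamic Program

The dynamic program follows the tokens down the hierarchy. Once two groups of tokens lie in non-adjacent blocks, they interact only through prominent edges and can be handled separately.

**States.** A *cluster* is a set of at most $K$ blocks of one level that all contain a site and that are connected under adjacency. A *state* on level $s$ consists of the following.

1. A cluster $C\subseteq\mathcal P_s$ and a set of *local* tokens, each with an $s$-representative $\rho(x)$ in a block of $C$. Every block of $C$ receives a non-empty run of consecutive tokens, and blocks further right receive later tokens. A block that receives $x_a,\dots,x_b$ *meets* the segments $a-1,\dots,b$.
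2. A set $S(I,j)\subseteq\Gamma_j$ for each $I\in C$ and each segment $j$ that $I$ meets.
3. A value $\varphi(x,p)$, which is an edge or $\bot$, for each non-local token $x$ and each page $p$ on which $x$ has a channel.

We restrict $\varphi$ as follows. Let $F(C)$ be the set of $s$-prominent edges that touch a block of $C$. It must be possible to interleave the token sequence with the endpoints of these edges so that each $\varphi(x,p)$ is $\bot$ or the innermost edge of $F(C)$ on page $p$ that covers $x$.

A placement $y$ *matches* the state if the following hold.

- **(M1)** For each local token $x$, the site $y(x)$ is $(x,s)$-equivalent to $\rho(x)$.
- **(M2)** No other token is placed in a block of $C$ or in a block adjacent to one.
- **(M3)** Each $\varphi(x,p)$ equals $c_p(y(x))$ if this edge touches a block of $C$, and is $\bot$ otherwise.

The restriction on $\varphi$ follows from (M2) and (M3). Indeed, each value other than $\bot$ is then prominent by Lemma 3.5(b), and $y$ provides the interleaving.

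**Refinements.** A *refinement* of a state on level $s\geq1$ makes two choices.

First, it gives each local token $x$ an $(s-1)$-representative $\rho'(x)$ that is $(x,s)$-equivalent to $\rho(x)$. The tokens in a left child must come before those in the right child. Every child then meets a range of the segments of its parent, and two siblings share exactly one segment. A child without tokens is *empty* and meets only that shared segment.

Second, it chooses sets $S(I',j)\subseteq S(I,j)$ for each child $I'$ of $I\in C$ and each segment $j$ that $I'$ meets. For a shared segment, the set of the left child must precede that of the right child.

Put $\psi(x,p)=c_p(\rho'(x))$ for local tokens and $\psi(x,p)=\varphi(x,p)$ for the others. The non-empty children fall into connected components under adjacency. Each component $C'$ defines a *successor*, which takes over the tokens, representatives and channel sets in $C'$. For the other tokens, its value at $(x,p)$ is $\psi(x,p)$ if this edge touches a block of $C'$, and $\bot$ otherwise. The refinement is *valid* if the following hold.

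- **(V1)** Each link $xx'$ between local tokens in different components satisfies $\psi(x,p)=\psi(x',p)$ on its page $p$.
- **(V2)** For each empty child $J$, meeting segment $j$, the set $U_j(J)$ can be served using $S(J,j)$. Here a request $(x,u)$ of a new owner counts as supported on $p$ if $\psi(x,p)$ reaches $u$.
- **(V3)** Each successor obeys the restriction on $\varphi$, and so is a state.

A state on level $0$ is *feasible* if it has exactly one local token. A state on a higher level is *feasible* if it has a valid refinement whose successors are all feasible. A *root state* is a state on level $h$ in which all tokens are local.

The next lemma shows that the tests made with representatives are accurate.

**Lemma 3.8.** *Let $y$ match a state on level $s\ge1$. Consider a refinement in which $\rho'(x)$ is $(x,s-1)$-equivalent to $y(x)$ for every local token $x$.*

*(a) Condition (V1) holds if and only if $y$ satisfies (R1) for the links concerned.*

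*(b) Condition (V2) holds if and only if $U_j(J)$ is $(y,j,S(J,j))$-servable for every empty child $J$ and its segment $j$.*

*(c) The placement $y$ matches every successor. In particular, (V3) holds.*

*Proof.* (a) Suppose that $y(x)$ and $y(x')$ have the same ceiling on $p$, or that $\rho'(x)$ and $\rho'(x')$ do. This ceiling touches two non-adjacent blocks and is $(s-1)$-prominent. By (E1), all four sites then have this ceiling. Now apply Observation 3.3(b).

(b) Let $(x,u)\in U_j(J)$ have a new owner, and let $(x,p)\in\Gamma_j$. We show that $y(x)$ sees $u$ on $p$ exactly if $\psi(x,p)$ reaches $u$. If $x$ is local, then the request is $(s-1)$-critical and its target lies outside the block of $y(x)$, so (E2) applies. If $x$ is not local, we use (M3) and the fact that an edge reaching $u$ touches the parent of $J$.

(c) Condition (M1) holds by assumption. Condition (M2) holds because different components are non-adjacent, and so are the children of distinct non-adjacent blocks.

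For (M3), let $x$ be non-local in the successor with cluster $C'$. If $x$ was already non-local, then (M3) is inherited, because an edge that touches a block of $C'$ touches a block of $C$. Otherwise, suppose that $c_p(y(x))$ or $c_p(\rho'(x))$ touches a block of $C'$. This edge also touches the block of $y(x)$, which is not adjacent to $C'$. So it is $(s-1)$-prominent, and the two ceilings coincide by (E1). ∎

**Lemma 3.9.** *The plan can be realized if and only if some root state is feasible.*

*Proof.* **(⇒)** Let $y$ realize the plan, and fix pages for the requests as in (R2). On each level, the blocks that contain tokens fall into connected components. Each component defines a state matched by $y$. We use the representatives of the sites $y(x)$, let $S(I,j)$ consist of the channels used by requests with targets in both $I$ and segment $j$, and let (M3) determine $\varphi$.

The corresponding data one level lower form a refinement of this state. By Lemma 3.8 it is valid, and its successors are states defined by $y$ on that lower level. On level $0$ every component is a single site with one token. By induction all these states are feasible, including the one on level $h$.

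**(⇐)** Starting from a feasible root state, choose valid refinements with feasible successors down to level $0$. This gives a tree of states in which each token is local in exactly one state per level. Let $y(x)$ be the representative of $x$ on level $0$. Any two tokens are eventually split between two siblings in the correct order, so $y$ is a placement.

By Lemma 3.7, the site $y(x)$ is equivalent to the representative of $x$ on every level. The placement matches the root state, and hence every state of the tree by Lemma 3.8(c). The ends of each link enter different components at some refinement, so (R1) follows from Lemma 3.8(a).

Each target lies in exactly one block $J$ that occurs as an empty child in the tree. Let $j$ be its segment. By Lemmas 3.8(b) and 3.6(b), all requests with targets in $J$ are $(y,j,S(J,j))$-servable. Now let $J<J'$ be two such blocks in the same segment $j$. They lie in the left and right child of their lowest common ancestor, and $j$ is the segment shared by these children. Channel sets only shrink on the way down, so $S(J,j)$ precedes $S(J',j)$. The assignments of the blocks thus combine to give (R2). ∎

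**Putting Everything Together.**

*Proof of Theorem 3.1.* We count the states whose cluster has a given leftmost block.

- The cluster is traced by a walk of length at most $2K$ through blocks of degree at most $d$, which leaves at most $(d+1)^{2K}$ choices.
- There are at most $3^K$ ways to distribute tokens over its blocks, and at most $\prod_x\theta(x)$ ways to choose their representatives.
- There are at most $2K$ channel sets, and so at most $2^{2Kw}$ choices for them.
- In sparse mode $\varphi$ is empty. In dense mode $|F(C)|\le K(d+\ell)$ by Lemma 3.5(d). The function $\varphi$ is given by one of at most $2^{K+2K(d+\ell)}$ interleavings and at most $K\ell$ bits.

So each block accounts for at most $\Lambda$ states, and we can enumerate them within the same bound. Likewise, a state has at most $\Lambda$ refinements.

To test (V2), we scan $U_j(J)$ in sorted order and maintain all possible sets of channels used so far, in $2^{O(w)}$ time. We look up a successor by scanning the states of its leftmost block, which also tests (V3). Processing the levels bottom-up therefore takes $\Lambda n$ time, and backtracking yields a realization if one exists.

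We do this for every plan of Lemma 3.2, which takes $\Lambda\cdot|\mathcal I|$ time in total. Running the two modes in parallel gives the theorem. ∎

The same algorithm solves the generalized problem from the conclusion of [10], in which an edge may have a prescribed page although its endpoints have no prescribed position.

**Corollary 3.10.** *Let $G$ be given with a linear order on $V'\subseteq V(G)$ and an assignment of $E'\subseteq E(G)$ to $\ell$ pages, and let $t=|V(G)\setminus V'|+|E(G)\setminus E'|\geq1$. In $2^{O(t\ell)}\cdot(|V(G)|+|E(G)|)$ time we can decide whether some $\ell$-page stack layout of $G$ extends both.*

*Proof.* Let $H$ consist of $V'$ and the edges of $E'$ inside $V'$, and reject if two of these edges cross on a page. Then $\tau\le t$, and some new edges have a prescribed page. We make three changes to the dense mode.

1. The set $A_2$ also distinguishes new vertices by the prescriptions on their edges to old vertices.
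2. Unnamed diagrams also record which edges between tokens are prescribed, and a naming must respect these marks and the pages of the marked edges. After subdividing edges, this is still an isomorphism problem for vertex-colored graphs, now on $O(K^2)$ vertices.
3. A prescribed request is supported and faced only on its prescribed page.

By the first two changes, the automorphism in Lemma 3.2 preserves all prescriptions. The third restriction does not depend on the site, so the proofs of Lemmas 3.6–3.9 apply unchanged. ∎

## 4 Both Running Times Are Optimal under ETH

We split a formula among a few new vertices, each of which selects a partial assignment through its position. The pages then check that the selections agree. Our selector is a variant of the fixation gadget of [10]. As in the NP-hardness proof given there, crossings between the edges of two new vertices transmit truth values.

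### 4.1 Distributing the Formula: The Network

Fix an integer $g\ge1$, and take a formula as in Section 2 with $M\ge g^2$ clauses. Constants hidden in exponents and in the bound on $b$ below do not depend on $g$.

A *network* has nodes $1,\dots,3g$ and a set of *wires*, each of which joins two nodes. Every node has a list of 0/1-assignments to its wires. The network is *satisfiable* if we can choose one assignment from each list so that the two ends of every wire agree. We balance the wires by routing through a middle layer, as in a Clos network [9].

**Lemma 4.1.** *In $2^{O(M/g)}$ time, for large $M$, we can build a network that is satisfiable if and only if the formula is, and that has at most $b=O(M/g^2)$ wires between any two nodes.*

*Proof.* Spread the variables evenly over $g$ nodes and the clauses evenly over $g$ other nodes. Each of these nodes is involved in at most $\Delta=3\lceil3M/g\rceil$ occurrences of variables in clauses. The remaining $g$ nodes are relays. Let $b=\lceil2\Delta/g\rceil$.

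For each occurrence in turn, we add a wire from its variable node to some relay and a wire from that relay to its clause node. Fewer than $\Delta/b\le g/2$ relays already have $b$ wires to the variable node, and the same holds for the clause node. So some relay has room for both wires.

The list of a variable node requires equal values on the wires of each variable. A relay requires equal values on the two wires of each occurrence, and a clause node requires its clauses to be satisfied. Each node has at most $3gb=O(M/g)$ wires, so we can enumerate its list. ∎

### 4.2 Choosing an Assignment: The Selector

We reserve one page, called page $0$, and call all other pages *ordinary*. To *shield* some consecutive vertices on a set of ordinary pages, we surround them by nested edges with fresh endpoints, one edge on each of these pages.

Suppose that each assignment $\alpha$ in the list of node $i$ comes with a set $L_i(\alpha)$ of ordinary pages. From left to right, the *selector* of $i$ consists of

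- a vertex called a *pin*, shielded on all ordinary pages;
- for each $\alpha$, a *cell* of two consecutive vertices, shielded on the ordinary pages outside $L_i(\alpha)$; and
- a second pin, shielded on all ordinary pages.

On page $0$ we add a *short* edge between any two consecutive vertices of the selector that do not form a cell, and a *long* edge from its first to its last vertex. A new vertex $x_i$ is adjacent to both pins. We place the selectors side by side in the order $1,\dots,3g$. The resulting graph $H$ is simple and its layout has page width at most two.

**Lemma 4.2.** *In every solution, $x_i$ lies inside a cell of its selector. If $x_i$ is put into the cell of $\alpha$, then its edges to the pins fit on page $0$. An edge from $x_i$ that leaves the selector then avoids the edges of the selector exactly on the pages of $L_i(\alpha)$.*

*Proof.* The vertex $x_i$ lies outside the shield of at least one pin, and its edge to this pin must be on page $0$. Hence $x_i$ lies under the long edge and under no short edge, except possibly one incident to that pin. Those two short edges lie inside the shield, so $x_i$ is in a cell. The remaining statements are immediate from the construction. ∎

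### 4.3 The Complete Reductions

**Theorem 4.3.** *Assume ETH. There are constants $\varepsilon>0$ and $t_0$ such that the following hold for every fixed integer $t\ge t_0$, even for instances with page width at most two and $E^H_{\rm add}=\emptyset$.*

*(a) No algorithm solves all instances with $\kappa\le t$ in $O(\ell^{\varepsilon t}\cdot|\mathcal I|^{\varepsilon\sqrt t})$ time.*

*(b) No algorithm solves all instances with $n_{\rm add}\le t$ in $O(2^{\varepsilon t\ell}\cdot|\mathcal I|^{\varepsilon t})$ time.*

*In particular, SLE can be solved neither in $f(\kappa)\,\ell^{o(\kappa)}|\mathcal I|^{O(1)}$ time, for any function $f$, nor in $2^{o(\tau\ell)}|\mathcal I|^{O(1)}$ time.*

*Proof.* In both reductions, we write $\alpha_i$ for the assignment whose cell contains $x_i$.

**Part (a).** Let $g=\lfloor\sqrt{t/12}\rfloor$. For each pair of nodes $i<j$ and each assignment $\beta$ to the wires between them, create an ordinary page $(i,j,\beta)$. Let $L_i(\alpha)$ consist of those pages of pairs containing $i$ whose assignment agrees with $\alpha$. Finally, add a clique on $x_1,\dots,x_{3g}$. Then $\kappa=9g+\binom{3g}{2}\le12g^2\le t$.

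By Lemma 4.2, the edge $x_ix_j$ avoids all old edges exactly on the pages of $L_i(\alpha_i)\cap L_j(\alpha_j)$. This set contains one page of the pair $\{i,j\}$ if $\alpha_i$ and $\alpha_j$ agree on their common wires, and is empty otherwise. Different clique edges use different pages. So the instance is positive exactly if the network is satisfiable.

We have $\ell\le1+9g^22^b$ and $|\mathcal I|=2^{O(M/g)}$. Since $t=O(g^2)$, an algorithm as in (a) would decide the formula in time $2^{O(M/g)}+2^{O(\varepsilon M)}$. This is $O(2^{\delta M})$ for large $t_0$ and small $\varepsilon$.

**Part (b).** Let $g=\lfloor t/3\rfloor$. Create ordinary pages $(z,k,0)$ and $(z,k,1)$ for all $z\in[6g]$ and $k\in[b]$, so that $\ell=O(M/g)$. The $k$th wire $e$ between nodes $i<j$ uses the two pages $(i+j,k,\cdot)$. Different wires at the same node use different pages. For each such wire, put $(i+j,k,\alpha(e))$ into $L_i(\alpha)$, and put $(i+j,k,1-\alpha(e))$ into $L_j(\alpha)$.

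Between the selectors $i$ and $i+1$, add two old vertices $u'_e$ and $u_e$ in this order. Shield each of them separately on all ordinary pages except the two pages of $e$. Add the new edges $x_iu_e$ and $u'_ex_j$. The page width remains at most two, and $n_{\rm add}=3g\le t$.

By Lemma 4.2, the only page on which $x_iu_e$ avoids all old edges is $(i+j,k,\alpha_i(e))$. For $u'_ex_j$ it is $(i+j,k,1-\alpha_j(e))$.

**(⇒)** Suppose that the instance has a solution. The vertices $x_i,u'_e,u_e,x_j$ appear in this order, so the two edges of $e$ cross and must use different pages. Hence $\alpha_i(e)=\alpha_j(e)$ for every wire, and the network is satisfiable.

**(⇐)** Given a satisfying choice of assignments, put each $x_i$ into the corresponding cell and use the pages above. The two edges of a wire then get different pages. If two distinct wires share their pages, then their node pairs have the same sum, say $i<i'<j'<j$. Both edges of the inner wire lie strictly between $u_e$ and $x_j$, where $e$ is the outer wire, and so cross neither edge of $e$. Edges to the pins stay inside their selectors. Thus we obtain a solution.

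Again $|\mathcal I|=2^{O(M/g)}$, and now $t\ell=O(M)$. An algorithm as in (b) would decide the formula in time $2^{O(M/g)}+2^{O(\varepsilon M)}$, which contradicts ETH as before.

The last statement of the theorem follows by fixing a sufficiently large $t$ and noting that $\tau=n_{\rm add}$ in these instances. ∎

## 5 Concluding Remarks

The page width plays no role in the tractability of SLE. Among the combinations of $\ell$, $\omega$ and one of $\kappa$, VEDD and $\tau$, the problem is fixed-parameter tractable whenever both $\ell$ and a measure of the missing part are included. All other combinations are hard by [10] and by the NP-hardness of two-page layouts.

Our lower bounds fix the size of the missing part and let the number of pages grow. They leave open whether a running time of $2^{o(\tau)}|\mathcal I|^{O(1)}$ is possible for each fixed number of pages. We have also made no attempt to optimize the constants in the exponents. Finally, it would be interesting to know whether Lemma 3.6 has a counterpart for queue layouts, which could extend the algorithm of [11] from $\kappa+\ell$ to $\tau+\ell$.
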